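\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\E{\mathbb{E}}
\newcommand\oN{\overline{N}}
\newcommand\An{\mathrm{An}}

\title{Embedding graphs having no adjacent vertices of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $k\ge 2$, and let $H$ be a large $n$-vertex graph with maximum degree at most $c_kn/\log n$ in which every edge has an endpoint of degree at most $k$. We show that if $H$ has an equitable $(k+1)$-coloring, then every $n$-vertex graph with minimum degree at least $(kn-1)/(k+1)$ contains $H$. In particular, the packing conjecture of Csaba and Nagy-Gy\"orgy holds for every fixed Ore-degree and all large $n$.
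\end{abstract}

\maketitle

\section{Notations}

All graphs are finite and simple. The degree and the neighborhood of a vertex $x$ are $\deg(x)$ and $N(x)$. We put $N[x]=N(x)\cup\{x\}$ and $N[X]=\bigcup_{x\in X}N[x]$. For a vertex $u$ of $G$, the elements of $\oN(u)=V(G)-N(u)$ are its \emph{non-neighbors}; note that $u$ is one of them. The common neighborhood of an empty set of vertices is $V(G)$. As usual, $\delta(G)$ and $\Delta(G)$ stand for the minimum and the maximum degree.

A \emph{homomorphism} from $H$ to $G$ is a map $V(H)\to V(G)$ that takes edges to edges, and an \emph{embedding} is an injective homomorphism. We write $H\subset G$ when an embedding exists. Two graphs of the same order \emph{pack} if one embeds into the complement of the other. A proper coloring is \emph{equitable} if no two classes differ in size by more than one. By $a\ll b$ we mean that $a$ is chosen small enough in terms of $b$. Throughout the paper $r=k+1$.

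\section{Introduction}

Which spanning subgraphs are forced by a given minimum degree? For an $n$-vertex host graph, minimum degree $n/2$ forces a Hamilton cycle~\cite{D}. If $k+1$ divides $n$, then minimum degree $kn/(k+1)$ forces a $K_{k+1}$-factor, by the theorems of Corr\'adi and Hajnal~\cite{CH} and of Hajnal and Szemer\'edi~\cite{HSz}. Bollob\'as and Eldridge~\cite{BE} and Catlin~\cite{C} predicted that no graph of maximum degree $k$ is harder to embed than a union of cliques.

\begin{conjecture}[Bollob\'as, Eldridge; Catlin]\label{BEC}
Two graphs $G_1,G_2$ of order $n$ pack whenever $(\Delta(G_1)+1)(\Delta(G_2)+1)\le n+1$.
\end{conjecture}

The case $\Delta(G_1)=2$ was settled in~\cite{AB} (see also~\cite{AF}), and the case $\Delta(G_1)=3$, for large $n$, in~\cite{CsSSz}. Recently Kim and Liu~\cite{KL} and, independently, Lin and Yang~\cite{LY} proved the conjecture for every fixed $\Delta(G_1)$ and large $n$.

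The \emph{Ore-degree} $\theta(H)$ is the maximum of $\deg(x)+\deg(y)$ over the edges $xy$ of $H$. Kostochka and Yu~\cite{KY} conjectured that $\Delta(G_1)$ can be replaced by $\theta(G_1)/2$ in Conjecture~\ref{BEC}. Csaba and Nagy-Gy\"orgy~\cite{CsN} proposed that one may even round down.

\begin{conjecture}[Csaba, Nagy-Gy\"orgy]\label{CN}
Two graphs $G_1,G_2$ of order $n$ pack whenever
$$\left(\left\lfloor \theta(G_1)/2\right\rfloor+1\right)(\Delta(G_2)+1)\le n+1.$$
\end{conjecture}

The main theorem of~\cite{CsN} says that for graphs of large order $n$, the conditions $\theta(H)\le 5$ and $\delta(G)\ge 2n/3$ imply $H\subset G$. Kim and Liu~\cite{KL} proved the Kostochka--Yu conjecture for bounded Ore-degree and large $n$, which covers the fixed even values of $\theta(G_1)$ in Conjecture~\ref{CN}. For Ore-degree $2k+1$ this requires minimum degree about $(2k+1)n/(2k+3)$ in the host graph, while Conjecture~\ref{CN} predicts $kn/(k+1)$. Kim and Xiang~\cite{KX} proved Conjecture~\ref{CN} when $G_2$ is a disjoint union of cliques.

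We show that it is enough to bound the degree of \emph{one} endpoint of each edge; the other endpoint may have almost linear degree. Let
$$\lambda(H)=\max_{xy\in E(H)}\min\{\deg(x),\deg(y)\}.$$
This parameter goes back to Stacho~\cite{St}, who showed that $\chi(H)\le\lambda(H)+1$. Clearly $\lambda(H)\le\lfloor\theta(H)/2\rfloor\le\Delta(H)$. Subdividing every edge of an arbitrary graph, for example, gives a graph with $\lambda(H)\le 2$. Here is our main result.

\begin{theorem}\label{main}
For every $k\ge 2$ there exist $c>0$ and $n_0$ with the following property. Let $H$ be a graph of order $n>n_0$ with $\lambda(H)\le k$ and $\Delta(H)\le cn/\log n$ that has an equitable $(k+1)$-coloring. Then $H\subset G$ for every graph $G$ of order $n$ with
$$\delta(G)\ge\frac{kn-1}{k+1}.$$
\end{theorem}

The bound on $\delta(G)$ is best possible for every large $n$, and the bound on $\Delta(H)$ is best possible up to the value of $c$. The coloring condition is necessary when $n\equiv 0$ or $-1\pmod{k+1}$. For such $n$ the theorem says that a graph $H$ of this kind embeds into all these host graphs as soon as it embeds into the Tur\'an graph. The coloring condition holds automatically when $\theta(H)\le 2k+1$, and we obtain the following.

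\begin{corollary}\label{cor}
For every $k$ there exists $n_0$ such that Conjecture~\ref{CN} holds whenever $\theta(G_1)\le 2k+1$ and $n>n_0$.
\end{corollary}

Our $n_0$ depends on $k$, so we do not prove Conjecture~\ref{CN} in full; that would include Conjecture~\ref{BEC}.

Given $k$, call a graph of order $n$ \emph{$\eta$-extremal} if some set of at least $(1/(k+1)-\eta)n$ vertices spans at most $\eta n^2$ edges, and \emph{$\eta$-non-extremal} otherwise. The next theorem extends the stability results of~\cite{CsN}. It needs no coloring assumption.

\begin{theorem}\label{stab}
For every $k\ge 2$ and $\eta>0$ there exist $\gamma,c>0$ and $n_0$ with the following property. Let $H$ and $G$ have order $n>n_0$, with $\lambda(H)\le k$, $\Delta(H)\le cn/\log n$ and $\delta(G)\ge (k/(k+1)-\gamma)n$. If $G$ is $\eta$-non-extremal, or if at least $\eta n$ vertices of $H$ lie in no $K_{k+1}$, then $H\subset G$.
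\end{theorem}

Several ingredients of the proof appear in earlier work. The division into a stable and an extremal case follows~\cite{CsN}. Lin and Yang~\cite{LY} balance a random greedy homomorphism by a fixed point theorem, and correct it with vertices that have two possible images. We use both devices. The second is a form of the switching of Sauer and Spencer~\cite{SS} and of the absorbing method~\cite{RRSz}. A random greedy order is not suitable for vertices of large degree, however. Our main new point is that these can be placed first, independently at random, at no cost to their neighbors (Claim~\ref{step}). The Regularity Lemma is not used.

Section~\ref{ore} contains the proof of Corollary~\ref{cor} and the examples. Section~\ref{tools} collects our tools. Theorem~\ref{stab} is proved in Section~\ref{stable}, and Theorem~\ref{main} in Section~\ref{extremal}.

\section{Graphs having bounded Ore-degree, and tightness}\label{ore}

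\begin{theorem}[Kierstead, Kostochka, \cite{KK}]\label{KK}
Every graph $H$ with $\theta(H)\le 2k+1$ is equitably $(k+1)$-colorable.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor}]
We may assume that $k=\lfloor\theta(G_1)/2\rfloor\ge 1$. Put $H=G_1$ and $G=\overline{G_2}$. The inequality in Conjecture~\ref{CN} is equivalent to $\delta(G)\ge (kn-1)/r$. If $k=1$, then $H$ is a disjoint union of paths, and $G$ has a Hamilton path by Dirac's theorem. If $k\ge 2$, then $\lambda(H)\le k$ and $\Delta(H)\le 2k$, so Theorems~\ref{KK} and~\ref{main} apply.
\end{proof}

We now give the examples showing that Theorem~\ref{main} is tight.

\smallskip\noindent\emph{The minimum degree.} Write $n=qr+i$ with $-1\le i\le k-1$. Let $H$ consist of $\lfloor n/r\rfloor$ copies of $K_r$ and one smaller, possibly empty, clique. Obtain $G$ from $K_n$ by deleting the edges inside $\max\{1,i+1\}$ disjoint sets of size $q+1$. Then $\delta(G)=\lceil (kn-1)/r\rceil-1$. If $i=-1$, then $H$ has no independent set of size $q+1$. If $i\ge0$, then $i+1$ independent sets of $H$ cover at most $(i+1)q+i$ vertices. Hence $H\not\subset G$.

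\smallskip\noindent\emph{The coloring.} If $n\equiv 0$ or $-1\pmod r$, then the $r$-partite Tur\'an graph is an admissible host, and its spanning subgraphs are equitably $r$-colorable. The other assumptions do not imply this property: consider a $K_{1,2k+1}$ together with copies of $K_r$.

\smallskip\noindent\emph{The maximum degree.} We use the domination argument of~\cite{KSSz}. Let $m$ be the largest multiple of $r$ with $(2r)^m\le\sqrt n$, and suppose that $m$ divides $n$. Let $H$ consist of $m$ stars of equal size. Then $\Delta(H)=O(n/\log n)$, and shifting the colors cyclically from star to star gives an equitable $r$-coloring. In the random graph with edge probability $1-1/(2r)$, a given $m$-set is dominating with probability at most $e^{-(n-m)/\sqrt n}$. With high probability this graph has minimum degree above $kn/r$ and no dominating $m$-set, so it does not contain $H$.

\section{Tools for the proof}\label{tools}

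We need the Azuma--Hoeffding inequality (see~\cite{AS}) and an immediate consequence of Kakutani's fixed point theorem~\cite{Ka}.

\begin{lemma}\label{azuma}
If $M_1,\dots,M_{N+1}$ is a martingale with $|M_{i+1}-M_i|\le c_i$, then for every $x>0$ we have $\Pr(|M_{N+1}-M_1|\ge x)\le 2\exp(-x^2/(2\sum c_i^2))$.
\end{lemma}

\begin{lemma}\label{fixed}
Let $P$ be the product of finitely many non-empty compact convex sets $P_i\subset\mathbb R^n$, and let $c_i:P\to\mathbb R^n$ be continuous. Then there is a $\pi\in P$ such that, for every $i$, the coordinate $\pi_i$ minimizes $\langle c_i(\pi),\cdot\rangle$ on $P_i$.
\end{lemma}

Both theorems will be proved by considering a sequence of counterexamples with $n\to\infty$ and $\Delta(H)=o(n/\log n)$. Asymptotic notation refers to such a sequence. The integer $k$ is fixed, and $n$ is always large.

A \emph{base} of $H$ is an independent set $I$ such that every vertex outside $I$ has degree at most $k$. Call a vertex \emph{heavy} if its degree exceeds $k$, and \emph{light} otherwise. If $\lambda(H)\le k$, then the heavy vertices form a base.

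\begin{definition}[scheme]
Let $I$ be a base of $H$, and let $G$ have order $n$. A \emph{$K$-scheme} consists of
\begin{itemize}
\item a set $Y\subseteq V(H)$, partitioned into \emph{levels} $Y_0=I,Y_1,\dots,Y_K$;
\item for every $x\in Y$, a set of \emph{parents}, chosen among its neighbors on lower levels;
\item for every $x\in Y$ and every placement of its parents in $V(G)$, a probability distribution $p_x$ on $V(G)$ with all values at most $K/n$.
\end{itemize}
\end{definition}

Placing the vertices level by level, each with fresh randomness, gives a random map $\psi:Y\to V(G)$, which is usually not injective. The \emph{load} of $w\in V(G)$ is $\ell(w)=\E|\psi^{-1}(w)|$, and $\ell(U)=\sum_{w\in U}\ell(w)$. A \emph{test} is a function $\tau=\sum_{x\notin I}\tau_x$ of a map $Y\to V(G)$, where $\tau_x$ takes values in $[0,1]$ and depends only on the images of $N[x]\cap Y$.

The next lemma makes a scheme injective. Dividing weights by survival probabilities, as its proof does, is a standard idea of the semi-random method; see~\cite{KKZ} for its use in graph packing.

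\begin{lemma}\label{inject}
Fix $k$, $K$ and $\sigma>0$. Let $H$ and $G$ have order $n$, with $\Delta(H)=o(n/\log n)$. Consider a $K$-scheme with all loads at most $1-\sigma$, and a family of $n^{O(1)}$ tests. Then there is an injective $\phi:Y\to V(G)$ such that $\Pr(\psi=\phi)>0$ and $\tau(\phi)=\E\tau(\psi)+o(n)$, uniformly for the tests $\tau$ of the family.
\end{lemma}

\begin{proof}
For every $w\in V(G)$ add the test $\tau^w=(n/K)\sum_{x\in Y-I}p_x(w)$ to the family. List $Y$ as $x_1,\dots,x_N$, level by level. For $x\notin I$ let $\An(x)$ be the smallest set that contains $N[x]\cap Y$ and is closed under taking parents. Vertices of $I$ have no parents and the others have degree at most $k$. Hence $|\An(x)|=O(1)$, and the number $c_i$ of vertices $x$ with $x_i\in\An(x)$ is $O(\deg(x_i)+1)$. As $H$ has at most $kn$ edges,
\begin{equation}\label{ci}
\sum c_i=O(n)\quad\text{and}\quad\sum c_i^2=o(n^2/\log n).
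\end{equation}

Given images of $x_1,\dots,x_{i-1}$, let $p_i$ be the distribution prescribed for $x_i$. For a test $\tau$, let $M_i^x$ be the expectation of $\tau_x$ when the scheme is continued from these images, and put $M_i=\sum_xM_i^x$. Let $g_i^x(w)$ be the value of $M_{i+1}^x-M_i^x$ when $x_i$ is mapped to $w$. Then $\sum_wp_i(w)g_i^x(w)=0$, and $g_i^x=0$ unless $x_i\in\An(x)$. Let $\mathcal F$ consist of all the functions $(n/K)p_i$ and $(n/K)p_ig_i^x$ that can arise. They take values in $[-1,1]$. Each is determined by $\tau$, $x$, $i$ and the images of $O(1)$ vertices, so $|\mathcal F|=n^{O(1)}$.

We construct $\phi$ randomly. Set $q_1(w)=1$ for every $w$. In step $i$ let $\omega_i(w)=1/q_i(w)$ if $w$ is still vacant, and $\omega_i(w)=0$ otherwise. Put $S_i=\sum_wp_i(w)\omega_i(w)$. Map $x_i$ to $w$ with probability $p_i(w)\omega_i(w)/S_i$, and set
$$q_{i+1}(w)=q_i(w)-p_i(w)/S_i\qquad\text{for every }w.$$
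We stop before step $i$ unless
\begin{equation}\label{good}
\min_wq_i(w)\ge\sigma/2\quad\text{and}\quad\Big|\sum_wh(w)(\omega_i(w)-1)\Big|\le n^{2/3}\ \text{ for all }h\in\mathcal F.
\end{equation}
While \eqref{good} holds we have $S_i=1+O(n^{-1/3})$ and $q_{i+1}\ge\sigma/4$.

A vacant $w$ stays vacant with probability $q_{i+1}(w)/q_i(w)$, so $\omega_i(w)$ is a martingale. Moreover $\sum_w|\omega_{i+1}(w)-\omega_i(w)|=O(1)$: the chosen vertex contributes at most $2/\sigma$, and any other $w$ contributes $O(p_i(w))$. By Lemma~\ref{azuma}, with probability $1-o(1)$ the second condition of \eqref{good} holds up to and including the stopping time.

While \eqref{good} holds, the conditional expectation of $M_{i+1}^x-M_i^x$ is
$$\frac1{S_i}\sum_wp_i(w)g_i^x(w)(\omega_i(w)-1)=O(n^{-1/3}).$$
Thus $|M_{i+1}-M_i|\le c_i$, and the conditional expectations of these differences add up to $O(n^{2/3})$. Subtract them, and use Lemma~\ref{azuma} and \eqref{ci}. With probability $1-o(1)$ we get $M_i=\E\tau(\psi)+o(n)$ for all tests, up to and including the stopping time. For the test $\tau^w$ this gives
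$$\sum_{j<i}p_j(w)\le\sum_{x\in I}p_x(w)+\frac KnM_i=\ell(w)+o(1),$$
so $q_i(w)\ge\sigma-o(1)$. Hence with probability $1-o(1)$ the process never stops, and $\tau(\phi)=M_{N+1}$ is as required.
\end{proof}

\section{Proof of the stability version}\label{stable}

Most of this section is devoted to finding a scheme that maps almost all of $H$ and has all loads below one. In Subsection~\ref{rules} we let every vertex prefer the least loaded images available to it. In Subsections~\ref{basic} and~\ref{gain} we show that if some load were too large, then the set of vertices of small load would receive more than its size. In Subsection~\ref{finish} we apply Lemma~\ref{inject} and insert the remaining vertices by switching.

For a base $I$ and $y\notin I$, let $t(y)$ and $e(y)$ be the numbers of neighbors of $y$ inside and outside $I$. Call $y$ \emph{loose} if $\deg(y)<k$ or $t(y)\ge2$.

\begin{lemma}\label{balanced}
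Fix $k\ge1$ and $\eta>0$. Let $G$ have order $n$ with $\delta(G)\ge(k/r-o(1))n$, and let $H$ have order $n+o(n)$ and base $I$. Suppose that we are in one of the following cases.
\begin{itemize}
\item[]{\bf Case 1:} There are at least $\eta n$ loose vertices.
\item[]{\bf Case 2:} There are $o(n)$ loose vertices, every vertex of $I$ is heavy, and at least $\eta n$ vertices have $t(y)=1$.
\item[]{\bf Case 3:} $G$ is $\eta$-non-extremal, and at least $\eta n$ components of $H$ are copies of $K_r$ disjoint from $I$.
\end{itemize}
Fix $0<\sigma\le\beta\ll\eta,1/k$, and let $A\subseteq V(H)-I$ with $|A|\le\beta n$. Then there is an $O(1)$-scheme such that
\begin{itemize}
\item[(a)] $A\subseteq Y$, $|Y|=\lfloor(1-3\sigma)n\rfloor$, and $\psi$ is always a homomorphism from $H[Y]$ to $G$;
\item[(b)] all loads are at most $1-\sigma$;
\item[(c)] if $J\subseteq I\cup A$ contains $N[J\cap A]\cap(I\cup A)$, then every homomorphism from $H[J]$ to $G$ equals $\psi|_J$ with probability at least $(2n)^{-|J|}$.
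\end{itemize}
\end{lemma}

\subsection{Constructing the scheme}\label{rules}

Choose constants with $\beta\ll\varepsilon\ll\alpha\ll\eta,1/k$. In the proof of Lemma~\ref{balanced} the constants in error terms such as $O(\beta)$ depend only on $k$. Take $D=n/r+o(n)$ such that $D\ge n/r$ and $|\oN(u)|\le D$ for all $u\in V(G)$. In each of the three cases at least $\eta n$ vertices lie outside $I$.

\smallskip\noindent\textbf{Step 1: the levels.} Give the vertices outside $I$ independent uniform labels from $[0,1]$. Let $a(y)$ be the number of neighbors of $y$ outside $I$ with a smaller label. It is uniform on $\{0,\dots,e(y)\}$. Since $H-I$ has bounded degree, Chebyshev's inequality shows that with high probability
\begin{itemize}
\item[($*$)] among the vertices with given values of $t(y)$ and $e(y)$, the numbers $0,\dots,e(y)$ occur equally often as $a(y)$, up to an error $o(n)$.
\end{itemize}
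Let $T=\lceil 8k/\sigma\rceil$. By Markov's inequality we can fix labels satisfying ($*$) for which at most $\sigma n$ vertices have a label within $1/T$ of the label of a neighbor. Discard those that are not in $A$. Then discard further vertices outside $I\cup A$, until the remaining set $Y$ has the size required in (a).

The lowest level is $I$. Next come the classes of a proper $r$-coloring of $H[A]$. The rest of $Y$ is divided into $T$ levels, in increasing order of the labels, by cutting $[0,1]$ into equal intervals. Every level is independent. The parents of a vertex are all its neighbors on lower levels. Call the vertices of $Y-I-N[A]$ \emph{ordinary}. All but $O(\beta n)$ vertices outside $I$ are ordinary, and an ordinary $y$ has at most $a(y)$ parents outside $I$.

In Case 3 we also select $k$ disjoint groups of $\lfloor\varepsilon n\rfloor$ components each, all of them copies of $K_r$ consisting of ordinary vertices. In each component of the $i$th group, the vertex with the $i$th smallest label is called \emph{wide}.

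\smallskip\noindent\textbf{Step 2: the distributions.} The \emph{list} $L$ of a vertex is the common neighborhood of the images of its parents. We always have $|L|\ge n-kD\ge n/(2r)$. A wide vertex has at most $k-1$ parents, so its list has more than $n/r$ elements.
\begin{itemize}
\item A vertex of $I$ is placed uniformly on $V(G)$ in Cases 1 and 3. In Case 2 it is placed uniformly with probability $1-\varepsilon$, and otherwise according to a distribution $\nu$ with values at most $2r/n$.
\item A vertex of $A$ is placed uniformly on its list.
\item A wide vertex with list $L$ uses a distribution $p'_L$ on $L$ with values at most $r/n$.
\item Any other vertex with list $L$ uses a distribution $p_L$ on $L$ with values at most $1/(\sigma^2n)$.
\end{itemize}
Every choice of $\nu$, $(p_L)$ and $(p'_L)$ gives a scheme satisfying (a) and (c).

\smallskip\noindent\textbf{Step 3: the fixed point.} The loads depend continuously on these distributions. Fix a continuous $\vartheta:\mathbb R\to[0,1]$ that equals $1$ up to $1-2\sigma$ and $0$ from $1-\sigma$ on. By Lemma~\ref{fixed} we can choose the distributions so that, subject to the above bounds and for the loads $\ell$ that they themselves produce,
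\begin{itemize}
\item every $p_L$ and $p'_L$ minimizes the mean of $\ell(w)$, and
\item $\nu$ minimizes the mean of $\mathrm{cost}(u)=\sum_{w\in\oN(u)}\vartheta(\ell(w))$.
\end{itemize}
For each set $U_c=\{w:\ell(w)\le c\}$ we then have
\begin{equation}\label{greedy}
p_L(U_c)=\min\Big\{1,\frac{|L\cap U_c|}{\sigma^2n}\Big\},\qquad p'_L(U_c)=\min\Big\{1,\frac{r|L\cap U_c|}{n}\Big\}.
\end{equation}
It remains to prove (b).

\subsection{The basic estimate}\label{basic}

In this subsection $U=U_c$, where $c\ge1-2\sigma$ and $U\ne V(G)$.

\begin{claim}\label{small}
We have $|U|<kD+\sigma^2n$.
\end{claim}

\begin{proof}
Otherwise, by \eqref{greedy}, only vertices of $I\cup A$ are ever placed outside $U$. A vertex outside $U$ then has load at most $(1-\eta+o(1))(1+2r\varepsilon)+2r\beta<1-2\sigma$, a contradiction.
\end{proof}

Let $u_1,\dots,u_k$ be independent uniform vertices of $G$, and put
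$$Z_t=\frac{|U\cap N(u_1)\cap\dots\cap N(u_t)|-\sigma^2n}{D},\qquad z=Z_0.$$
Then $-O(\beta)\le Z_t\le z<k$ and $nz/r=|U|+O(\beta n)$. Since every vertex has at most $D$ non-neighbors,
\begin{equation}\label{drop}
Z_t-1\le Z_{t+1}\le Z_t,\qquad \E(Z_{t+1}\mid u_1,\dots,u_t)\ge\frac krZ_t-O(\beta).
\end{equation}
Let $f_m(x)$ be the proportion of the integers $0,\dots,m-1$ that are smaller than $x$. It is non-increasing in $m$, and
$$f_m(x)\ge g_m(x):=\begin{cases}1&\text{if }x>m-1,\\ x/m&\text{if }x\le m-1.\end{cases}$$

\begin{claim}\label{step}
Let $2\le m\le r$. Given $u_1,\dots,u_t$, the expectation of $g_{m-1}(Z_{t+1})$ equals $1$ if $Z_t>m-1$, and is at least $\frac{k}{r(m-1)}Z_t-O(\beta)$ otherwise. In particular, it is at least $g_m(Z_t)-O(\beta)$.
\end{claim}

\begin{proof}
If $Z_t>m-1$, then $Z_{t+1}>m-2$. Otherwise $Z_{t+1}\le m-1$, so $g_{m-1}(Z_{t+1})\ge Z_{t+1}/(m-1)$, and we apply \eqref{drop}. Finally, $m\le r$ implies $\frac{k}{r(m-1)}\ge\frac1m$.
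\end{proof}

Define the \emph{share} of $y\notin I$ as $F(y)=\E f_{e(y)+1}(Z_{t(y)})$. We have $e(y)+1\le r-t(y)$, so $t(y)$ applications of Claim~\ref{step} give
\begin{equation}\label{share}
F(y)\ge g_r(z)-O(\beta)=z/r-O(\beta).
\end{equation}

Let $y$ be ordinary and not wide, and let its parents in $I$ be placed on $u_1,\dots,u_t$. If $a(y)<Z_t$, then its list has more than $\sigma^2n$ elements in $U$, wherever its other parents are. By \eqref{greedy} it is then placed in $U$. Summing over $y$ and using ($*$), we may credit every vertex outside $I$ with its share:
\begin{equation}\label{total}
\ell(U)\ge |I|\frac zr+\sum_{y\notin I}F(y)-\begin{cases}O(\beta n)&\text{in Case 1,}\\ O(\varepsilon n)&\text{in Cases 2 and 3.}\end{cases}
\end{equation}
The larger error accounts for the use of $\nu$ and for the wide vertices. In all cases $\ell(U)\ge|U|-O(\varepsilon n)$.

\begin{claim}\label{two}
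All loads are at most $2$.
\end{claim}

\begin{proof}
Otherwise the above applies to $U=U_2$. By Claim~\ref{small} the total load is at least $|U|+2(n-|U|)-O(\varepsilon n)>n$, although it equals $|Y|$.
\end{proof}

\subsection{Bounding the loads}\label{gain}

Suppose that some load exceeds $1-\sigma$, and let $U=U_{1-2\sigma}$. Clearly $\ell(U)\le|U|$. We will obtain a contradiction by showing that $\ell(U)>|U|$.

First we bound $z$ from below. The total load is at most $(1-3\sigma)n$, so $|U|\ge\sigma n$. By ($*$), at least $\eta n/(2r)$ ordinary vertices that are not wide have $a(y)=0$. The list $L$ of such a vertex contains any given $w$ with probability at least $3^{-k}$. Hence $|L\cap U|\ge3^{-k}|U|/2\ge\sigma^2n$ with probability at least $3^{-k}/2$. With $\zeta=3^{-k}\eta/(4r)$ we get $|U|\ge\ell(U)\ge\zeta n$, and so $z\ge\zeta$. Put $j=\lceil z\rceil$; then $1\le j\le k$.

\subsubsection{Case 1}
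By \eqref{share} and \eqref{total} it is enough to show that every loose $y$ satisfies
\begin{equation}\label{loose}
F(y)\ge\frac zr+\frac{\zeta}{3r^4}-O(\beta).
\end{equation}
If $\deg(y)<k$, then $e(y)+1\le k-t(y)$, and Claim~\ref{step} gives $F(y)\ge g_k(z)-O(\beta)\ge z/k-O(\beta)$. This implies \eqref{loose}.

Let $t(y)\ge2$, so that $k\ge2$. Claim~\ref{step} gives $F(y)\ge\E g_{k-1}(Z_2)-O(\beta)$. Apply it once more, with $m=k$, and note that $\frac k{r(k-1)}\ge\frac1k+\frac1{k^3}$. We obtain
$$F(y)\ge\E\Big(\frac{Z_1}k+\frac{\min\{Z_1,k-Z_1\}}{k^3}\Big)-O(\beta).$$
If $z\le3/2$, then the minimum is at least $Z_1/3-O(\beta)$. If $z>3/2$, then $Z_1>1/2$ and the minimum is at least $(k-Z_1)/(2k)$. Either way we get an increasing affine function of $Z_1$, into which we substitute $\E Z_1\ge kz/r-O(\beta)$. Up to $O(\beta)$, the result exceeds $z/r$ by at least $z/(3rk^2)$ and $1/(2rk^3)$, respectively. This proves \eqref{loose}.

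\subsubsection{Case 2}
Let $n_1\ge\eta n$ be the number of vertices with $t(y)=1$. Each has share at least $\E f_k(Z_1)$. Counting the edges at $I$ gives $r|I|\le n_1+o(n)$.

Assume first that $z>j-1/(3r)$. By Claim~\ref{small}, applied to $U_{1-\sigma}$, the average cost of a vertex of $G$ is at most $D|U_{1-\sigma}|/n\le(k/r+O(\beta))D$. By Markov's inequality at least $(2/(3r-1)-O(\beta))n\ge n/(2r)$ vertices have cost at most $(1-1/(3r))D$. Therefore $\nu$ is supported on such vertices. If $u_1$ is one of them, then $Z_1>j-1$, because $|\oN(u_1)\cap U|\le\mathrm{cost}(u_1)$; thus $f_k(Z_1)\ge z/k$. We repeat the derivation of \eqref{total}, this time taking $\nu$ into account:
\begin{align*}
\ell(U)&\ge(1-\varepsilon)|I|\frac zr+n_1\Big((1-\varepsilon)\frac zr+\varepsilon\frac zk\Big)+(n-|I|-n_1)\frac zr-O(\beta n)\\
&=|U|+\frac{\varepsilon z}{r}\Big(\frac{n_1}k-|I|\Big)-O(\beta n).
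\end{align*}
This exceeds $|U|$, since $n_1/k-|I|\ge\eta n/(kr)-o(n)$.

Now assume that $z\le j-1/(3r)$. Put $\kappa=1-1/(6r^2)$ and $R=\{u:|\oN(u)\cap U|>\kappa D\}$. If $u_1\in R$, then $j-2<Z_1\le j-1-1/(6r)$, so $f_k(Z_1)\ge(Z_1+1/(6r))/k$. For every $u_1$ we have $f_k(Z_1)\ge Z_1/k$. Hence, if $|R|\ge\alpha n$, then $n_1$ vertices have share at least $z/r+\alpha/(6rk)-O(\beta)$, and \eqref{total} gives $\ell(U)>|U|$.

Finally, let $|R|<\alpha n$. By Claim~\ref{two}, the expected number of vertices having a parent outside $I$ that is placed in $R$ is at most $2k\alpha n$. Any other ordinary $y$ with $t(y)=1$ is placed in $U$ as soon as $a(y)<Z_1/\kappa$. Note that $Z_1/\kappa\le k$. At the price of an error $O(\alpha n)$ in \eqref{total}, we may therefore credit the vertices with $t(y)=1$ with
$$\E f_k(Z_1/\kappa)\ge\frac{\E Z_1}{k\kappa}\ge\frac zr+\frac{\zeta}{6r^3}-O(\beta).$$
Again $\ell(U)>|U|$.

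\subsubsection{Case 3}
If $z\le j-\alpha$, then every vertex of a $K_r$-component disjoint from $I$ has share $j/r\ge(z+\alpha)/r$, and \eqref{total} gives $\ell(U)>|U|$.

Let $z>j-\alpha$. Property ($*$) survives the removal of whole $K_r$-components. So the vertices outside the selected components can be credited as before, with a total error $O(\beta n)$. In a selected component, the list of each of the first $j$ vertices has at least $|U|-(j-1)D\ge(1-\alpha)n/r$ elements in $U$. At most one of these vertices is wide. By \eqref{greedy} they contribute at least $j-\alpha\ge z-\alpha$ to $\ell(U)$.

Consider a component of the $j$th group. Let $L$ be the list of its wide vertex, and $S=L\cap U$. The vertices of $S$ with fewer than $\eta n$ neighbors in $S$ span fewer than $\eta n^2$ edges. By non-extremality there are fewer than $(1/r-\eta)n$ of them. Hence, with probability at least $(1-\alpha)-(1-r\eta)\ge\eta$, the image of the wide vertex has at least $\eta n$ neighbors in $S$. In this event the $(j+1)$st vertex of the component is placed in $U$ as well. Altogether
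$$\ell(U)\ge|U|+(\eta-k\alpha)\lfloor\varepsilon n\rfloor-O(\beta n)>|U|.$$
This completes the proof of Lemma~\ref{balanced}.\qed

\subsection{Finishing the embedding}\label{finish}

\begin{proof}[Proof of Theorem~\ref{stab}]
Take a sequence of counterexamples with $\Delta(H)=o(n/\log n)$ and $\delta(G)\ge(k/r-o(1))n$. Passing to a subsequence, we may assume that the same alternative of the theorem holds throughout, and that each quantity in Step 1 is either $o(n)$ or $\Omega(n)$.

\smallskip\noindent\textbf{Step 1: the base.} Let $I$ be the set of heavy vertices. If $\Omega(n)$ vertices are loose or have $t(y)=1$, then we are in Case 1 or Case 2 of Lemma~\ref{balanced}, possibly with a smaller $\eta$. Otherwise all but $o(n)$ vertices $x$ have the property that every vertex of $N[x]$ has degree $k$ and no heavy neighbor. Such an $x$ lies in a $K_r$-component or has two non-adjacent neighbors.

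If $\Omega(n)$ of them have two non-adjacent neighbors, then choose $\Omega(n)$ such vertices at mutual distance at least $4$ in $H-I$, and add two non-adjacent neighbors of each to $I$. The new $I$ is a base. The chosen vertices are loose, so we are in Case 1; they also lie in no $K_r$. In the remaining situation all but $o(n)$ vertices lie in $K_r$-components. Then $G$ must be $\eta$-non-extremal, and we are in Case 3.

Call $x\notin I$ a \emph{candidate} if $x$ lies in no $K_r$, or if $G$ is $\eta$-non-extremal. There are $\Omega(n)$ candidates. This needs an argument only when $G$ is $\eta$-extremal and $I$ was not enlarged. A light vertex $y$ lies in a $K_r$ only if $N[y]$ is that clique. So if a heavy vertex lies in no $K_r$, then neither do its neighbors. Counting edges, we see that at least half of the vertices lying in no $K_r$ are light.

\smallskip\noindent\textbf{Step 2: the absorbers.} Fix a small $\beta$, and then $\sigma\ll\beta$. Choose $\lfloor\beta n/r\rfloor$ candidates at mutual distance at least $4$ in $H-I$, and call them \emph{absorbers}. Apply Lemma~\ref{balanced}, where $A$ is the union of the sets $A_x=N[x]-I$ over the absorbers $x$.

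Let $u\in V(G)$, and let $L$ be the common neighborhood of at most $k$ vertices of $G$. An absorber $x$ \emph{serves} $(u,L)$ if $x$ is placed in $L$ and all its neighbors are placed in $N(u)$. We claim that under $\psi$ this has probability at least $\mu$, for some $\mu=\mu(k,\eta)>0$. Let $J$ consist of $A_x$ and its neighbors in $I$. By (c) it suffices to find $\Omega(n^{|J|})$ homomorphisms of $H[J]$ in which $x$ serves $(u,L)$. Recall that any $k$ vertices of $G$ have at least $n/r-o(n)$ common neighbors.

First place $x$ in $L$. If $x$ lies in no $K_r$, order $N(x)$ so that each vertex has at most $k-2$ earlier neighbors in $N(x)$; when $\deg(x)=k$, put two non-adjacent vertices last. Counting $u$ and the image of $x$, each image then has to be adjacent to at most $k$ given vertices. If $N(x)$ is a $K_k$, place $k-2$ of its vertices in the same way. For the last two we need an edge in the common neighborhood of $k$ vertices, and non-extremality provides $\eta n^2$ of these. Finally, each vertex of $J-N[x]$ has all its neighbors in $J$ inside $N(x)$, so it has $\Omega(n)$ possible images. The claim follows.

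The number of absorbers serving $(u,L)$ is a test. Lemma~\ref{inject} gives an embedding of $H[Y]$ in which every pair $(u,L)$ is served by at least $\mu\beta n/r-o(n)>4\sigma n$ absorbers.

\smallskip\noindent\textbf{Step 3: switching.} Fewer than $4\sigma n$ vertices are unembedded. They are light, and none is adjacent to an absorber. Take such a vertex $y$ and a vacant $u$. Let $L$ be the common neighborhood of the images of the embedded neighbors of $y$. Choose an unused absorber $x$ that serves $(u,L)$, move $x$ to $u$, and put $y$ in the old place of $x$. We again have an embedding, and the other absorbers and their neighbors have not moved. Repeating this embeds $H$, a contradiction.
\end{proof}

\section{Embedding in the extremal case}\label{extremal}

We now prove Theorem~\ref{main}. Take a sequence of counterexamples with $\Delta(H)=o(n/\log n)$, and put $b=\lfloor(n+1)/r\rfloor$. Then
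\begin{equation}\label{b}
n\ge rb-1\quad\text{and}\quad|\oN(u)|\le b\ \text{ for every }u\in V(G).
\end{equation}
By Theorem~\ref{stab}, only $o(n)$ vertices of $H$ lie in no $K_r$, and $G$ has a set of $b+o(n)$ vertices spanning $o(n^2)$ edges. We will partition both graphs and embed most of $H$ part by part. Then we correct the sizes of the parts, and finish by switching.

\subsection{Preprocessing the host graph}

\begin{lemma}\label{host}
After passing to a subsequence, there are a constant $\eta>0$ and a partition $V(G)=V_0\cup V_1\cup\dots\cup V_s$ with $|V_i|=b+o(n)$ for $i\ge1$, of one of the following kinds. Here $t=r-s$.
\begin{itemize}
\item[]{\bf Case A:} $s=r$ and $V_0=\emptyset$.
\item[]{\bf Case B:} $1\le s\le r-2$. If $t=2$, then for any $S,S'\subseteq V_0$ of size at least $b-\eta n$ there are at least $\eta n^2$ adjacent pairs in $S\times S'$.
\item[]{\bf Case C:} $s=r-2$, and $V_0$ is partitioned into sets $W_1,W_2$ of size $b+o(n)$.
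\end{itemize}
Moreover, the following hold.
\begin{itemize}
\item[(G1)] All but $o(n)$ vertices are \emph{typical}. A typical vertex of $V_i$, $i\ge0$, has $o(n)$ non-neighbors outside $V_i$. In Case C a typical vertex of $W_a$ also has $o(n)$ non-neighbors in $W_a$.
\item[(G2)] For $i\ge1$, every vertex outside $V_i$ has at least $b/3$ neighbors in $V_i$. In Case C every vertex outside $W_{3-a}$ has at least $b/3$ neighbors in $W_a$.
\item[(G3)] Every subset of $V_0$ of size at least $b-\eta n$ spans at least $\eta n^2$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s\ge1$ be maximal such that, along some subsequence, $G$ has disjoint sets $V_1,\dots,V_s$ of size $b+o(n)$, each spanning $o(n^2)$ edges. By \eqref{b}, only $o(n^2)$ non-adjacent pairs leave such a set. If $s\ge r-1$, keep $r-1$ of the sets, call the rest $V_r$, and put $s=r$; this is Case A. Otherwise let $V_0$ be the rest. The maximality of $s$ gives (G3).

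If Case B does not hold for any $\eta$, then $t=2$, and along a subsequence there are $S,S'\subseteq V_0$ of size $b+o(n)$ with $o(n^2)$ adjacent pairs in $S\times S'$. Suppose that $|S\cap S'|=\Omega(n)$ along a further subsequence. Then some vertex of $S\cap S'$ has $o(n)$ neighbors in $S\cup S'$. By \eqref{b} we get $|S\cup S'|\le b+o(n)$, so $S\cap S'$ contradicts (G3). Thus $|S\cap S'|=o(n)$. Put $W_1=S$ and $W_2=V_0-S$. There are $o(n^2)$ edges between these sets, so by \eqref{b} each contains $o(n^2)$ non-adjacent pairs.

Now (G1) follows by averaging. For each atypical vertex $u$, find the set containing the most non-neighbors of $u$ among $V_1,\dots,V_s$ and, in Case C, $W_1,W_2$. If it is $V_i$, move $u$ to $V_i$. If it is $W_a$, move $u$ to $W_{3-a}$. Each of the other sets contained at most $b/2$ non-neighbors of $u$, so we obtain (G2). Only $o(n)$ vertices were moved, and the other properties persist with $\eta/2$ in place of $\eta$.
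\end{proof}

\begin{claim}\label{matching}
For $i\ge1$ the graph $G[V_i]$ has a matching $M_i$ of size $\max\{0,|V_i|-b\}$ in which every edge has a typical endpoint. If we are in Case C and all the $M_i$ are empty, then there is an edge $e_0$ between $W_1$ and $W_2$ with a typical endpoint.
\end{claim}

\begin{proof}
Let $q=|V_i|-b>0$. Then $q=o(n)$, and $\delta(G[V_i])\ge q$ by \eqref{b}. Take a largest matching whose edges all have a typical endpoint, and suppose that it has fewer than $q$ edges. Let $v,v'\in V_i$ be uncovered typical vertices. All their neighbors in $V_i$ are covered, so some matching edge receives at least three edges from $\{v,v'\}$. It can be replaced by two disjoint edges at $v$ and $v'$, a contradiction.

In the second statement $|V_0|\ge n-(r-2)b\ge2b-1$, so $|W_a|\ge b$ for some $a$. By \eqref{b}, every vertex of $W_{3-a}$ has a neighbor in $W_a$.
\end{proof}

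Let $V^*$ be the set of typical vertices not covered by the edges chosen in Claim~\ref{matching}, and put $V_i^*=V_i\cap V^*$. We have $|V^*|=n-o(n)$.

\subsection{Structural properties of $H$}

Fix an equitable coloring of $H$ with colors $1,\dots,r$. Every class has at least $b$ vertices, except that one class has $b-1$ when $n=rb-1$. In that case give the small class a color $i\le s$ with $|V_i|<b$, if there is one. If there is none, then $s<r$, and we give it the color $r$. Let $X_i$ be the class of color $i$ for $1\le i\le s$, and let $X_0$ be the union of the other classes.

A copy of $K_r$ in $H$ is called a \emph{unit}. It has one vertex of each color and at most one heavy vertex, and its light vertices have no neighbors outside it. So two units can only share a heavy vertex. A unit is of \emph{type $c$} if all its vertices of color other than $c$ are light. A $K_r$-component is of every type.

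\begin{claim}\label{types}
There are $\Omega(n)$ units of each type.
\end{claim}

\begin{proof}
Suppose that $q$ units are components and $m$ are not. A heavy vertex lying in exactly one unit has a light neighbor lying in none, so there are $o(n)$ such vertices. Hence at most $m/2+o(n)$ heavy vertices lie in units, and
$$n\le rq+(r-1/2)m+o(n).$$
Let $m_c$ of the $m$ units be of type $c$. At least $q+m-m_c$ light vertices have color $c$, so $m_c\ge q+m-\lceil n/r\rceil\ge m/(2r)-o(n)$. Thus $q+m_c\ge n/(2r^2)-o(n)$.
\end{proof}

As long as some light vertex of $X_0$ has no neighbor in some $X_i$ with $i\ge1$, move it to $X_i$. Vertices of units are never moved, so there are $o(n)$ moves. At the end $X_1,\dots,X_s$ are independent, and every light vertex of $X_0$ has at most $k-s=t-1$ neighbors in $X_0$. Furthermore,
\begin{equation}\label{sizes}
|X_i|=|V_i|+o(n)\ \ (i\ge0),\qquad |V_i|-|X_i|\le|M_i|\ \ (i\ge1).
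\end{equation}

\subsection{Embedding most of $H$}

Fix a small $\beta$, and then $\sigma\ll\beta$. For each color $c$ choose $\lfloor\beta n/r^3\rfloor$ units of type $c$, all distinct, and call them the \emph{absorbers of type $c$}. We define a scheme whose base is the set $I$ of heavy vertices. It acts independently on the sets $X_0,\dots,X_s$.

For $i\ge1$, discard $\lceil\sigma n\rceil$ light vertices of $X_i$ that lie in no absorber. The other vertices of $X_i$ have no parents and are placed uniformly on $V_i^*$.

In Cases B and C apply Lemma~\ref{balanced} to $H[X_0]$ and $G[V_0^*]$, with $t-1$ in place of $k$. The base is $I\cap X_0$, and $A$ is the set of light vertices of absorbers in $X_0$. Case 3 of the lemma holds with a suitable constant, by (G3) and because each unit of type 1 gives a $K_t$-component of $H[X_0]$ disjoint from $I$.

All loads of the combined scheme are at most $1-\sigma$. Call an edge of $H[Y]$ \emph{bad} if it is not mapped to an edge. A bad edge joins different sets $X_i$. For any edge joining different sets, one endpoint is placed uniformly and independently of the other. So by (G1) the expected number of light vertices on bad edges is $o(n)$.

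A \emph{standard clique} is a tuple $(v_1,\dots,v_r)$ of pairwise adjacent vertices with $v_i\in V_i^*$ for $i\le s$ and $v_i\in V_0^*$ for $i>s$. An absorber \emph{sits} on it if its vertex of color $i$ is placed on $v_i$ for every $i$. By Lemma~\ref{balanced}(c) this has probability at least $(2n)^{-r}$. A \emph{request} requires each $v_i$ to be adjacent to at most $r$ given vertices and, possibly, to lie in a given $W_a$. There are $n^{O(1)}$ requests.

Apply Lemma~\ref{inject}. One test counts the light vertices on bad edges. The others count the absorbers of a given type that sit on a standard clique satisfying a given request. Then remove the light endpoints of the bad edges; this does not affect absorbers sitting on standard cliques. We obtain an embedding of all but $O(\sigma n)$ light vertices of $H$, which maps $X_i$ into $V_i^*$ and has the following property for each fixed $\mu>0$.
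\begin{itemize}
\item[($**$)] If $\mu n^r$ standard cliques satisfy a request, then for each $c$ at least $2^{-r}\mu\beta n/r^3-o(n)$ absorbers of type $c$ sit on cliques satisfying it.
\end{itemize}
We will make $O(\sigma n)$ requests. Each will be satisfied by $\Omega(n^r)$ standard cliques, with a constant depending only on $k$ and $\eta$. As $\sigma\ll\beta$, an unused absorber of the desired type will always be available.

By (G1), only $o(n^r)$ tuples contain a vertex outside $V^*$ or a non-adjacent pair from different parts. To verify a request it is therefore enough to find $\Omega(n)$ choices for each of $v_1,\dots,v_s$ and, separately, $\Omega(n^t)$ choices for the clique $(v_{s+1},\dots,v_r)$. For the latter we use the next claim.

\begin{claim}\label{cliques}
Let $u\in V(G)$. In Cases B and C the set $N(u)\cap V_0$ contains $\Omega(n^t)$ copies of $K_t$. In Case B, if $L\subseteq V_0$ and $|L|\ge b-o(n)$, then $V_0$ contains $\Omega(n^t)$ cliques $(v_{s+1},\dots,v_r)$ with $v_r\in L$ and all other vertices in $N(u)$.
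\end{claim}

\begin{proof}
Any $t-1$ vertices have at least $b-o(n)$ common neighbors in $V_0$, and these span $\eta n^2$ edges by (G3). For the first statement choose $t-2$ vertices greedily, and then an edge. For the second, if $t\ge3$, choose $v_r$, then $t-3$ vertices greedily, and then an edge. If $t=2$, use the definition of Case B.
\end{proof}

\subsection{Correcting the sizes of the parts}

The \emph{zones} are $V_1,\dots,V_s$, together with $V_0$ in Case B, and $W_1,W_2$ in Case C. We assign every vertex of $H$ to a zone. An embedded vertex is assigned to the zone of its current image, and an unembedded vertex of $X_i$ to $V_i$. In Case C an unembedded vertex of $X_0$ has at most one neighbor in $X_0$. If there is such a neighbor and it is embedded, we use its zone; otherwise we use $W_1$.

The \emph{surplus} of a zone is its size minus the number of vertices assigned to it. The surpluses add up to zero. We make all of them zero by the following moves. Each move uses up one absorber, affects only light vertices, and results in an embedding.

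\begin{itemize}
\item[]{\bf Move 1.} Given $1\le i\le s$ and a vacant $u\in V_0$, take an absorber of type other than $i$ with $v_h\in N(u)$ for all $h\ne i$. Move its vertex of color $i$ to $u$.
\item[]{\bf Move 2.} Given an unused edge $uu'\in M_i$ and a color $c\ne i$, take an absorber of type other than $i$ and $c$ with $v_h\in N(u)\cap N(u')$ for all $h\ne i$. (Here we need $r\ge3$.) Move its vertices of colors $i$ and $c$ to $u$ and $u'$. In Case C we may prescribe which $W_a$ contains $v_{r-1}$ and $v_r$.
\item[]{\bf Move 3} (Case C). Given $e_0=uu'$, take an absorber of type 1 with $v_1,\dots,v_s\in N(u)\cap N(u')$ and $v_{r-1},v_r\in W_1$. Move its vertices of colors $r-1$ and $r$ to $u$ and $u'$.
\item[]{\bf Move 4} (Case C). Take an absorber of type 1 with $v_{r-1},v_r\in W_a$. Make its vertices of colors $r-1$ and $r$ unembedded, and assign them to $W_{3-a}$.
\end{itemize}
Each of these requests is satisfied by $\Omega(n^r)$ standard cliques. This follows from (G1), (G2) and the first part of Claim~\ref{cliques}, since one of $u,u'$ is typical in Moves 2 and 3.

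In Case A, as long as some $V_i$ has positive surplus, choose a $V_c$ with negative surplus and apply Move 2. By \eqref{sizes} the matchings have enough edges.

In Cases B and C, first apply Move 1 exactly $|M_i|-|V_i|+|X_i|$ times for each $i\ge1$, using vacant vertices of $V_0^*$. By \eqref{sizes} this number is non-negative and $o(n)$, while $V_0^*$ has at least $3\sigma|V_0^*|$ vacant vertices. Then apply Move 2 with $c=r$ to every edge of every $M_i$. Now $V_1,\dots,V_s$ have surplus zero, which settles Case B.

In Case C we can also make the surplus of $W_1$ even. If some $M_i$ is non-empty, we do this by the choice of $W_a$ in the last application of Move 2. Otherwise we apply Move 3 if necessary. The surpluses of $W_1$ and $W_2$ are now opposite even numbers. Their absolute value is at most the number of unembedded vertices, so $O(\sigma n)$ applications of Move 4 make them zero.

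\subsection{Finishing the embedding}

At this point $O(\sigma n)$ light vertices are unembedded, and the following hold.
\begin{itemize}
\item[(i)] Each zone has as many vacant vertices as there are unembedded vertices assigned to it.
\item[(ii)] If an embedded vertex of $X_i$ has an unembedded neighbor, then its image is in $V_i^*$.
\item[(iii)] In Case C an unembedded vertex of $X_0$ is assigned to the same zone as its neighbor in $X_0$, if it has one.
\end{itemize}
For (ii), note that the vertices moved in Moves 1--3 have all their neighbors in their own, fully embedded, units.

Take an unembedded vertex $y$ and a vacant vertex $u$ in its zone $Z$. Let $L$ be the common neighborhood of the images of the embedded neighbors of $y$. Put $c=i$ if $Z=V_i$ with $i\ge1$, and $c=r$ otherwise. We request an absorber of type other than $c$ with
$$v_c\in L\cap Z\quad\text{and}\quad v_h\in N(u)\ \text{ for all }h\ne c.$$
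By (G2) there are $\Omega(n)$ choices for each $v_h$ with $h\le s$, $h\neq c$. For the other coordinates we argue as follows.
\begin{itemize}
\item If $Z=V_i$ with $i\ge1$, then $y$ has no neighbor in $X_i$. By (ii) and (G1), $L$ misses only $o(n)$ vertices of $Z$. The coordinates in $V_0$, if any, are provided by the first part of Claim~\ref{cliques}.
\item If $Z=V_0$, then $y$ has at most $t-1$ neighbors in $X_0$. By (ii), (G1) and \eqref{b} we get $|L\cap V_0|\ge b-o(n)$, and the second part of Claim~\ref{cliques} applies.
\item If $Z=W_a$, then $L$ misses only $o(n)$ vertices of $W_a$, by (ii), (iii) and (G1). By (G1) and (G2) there are $\Omega(n^2)$ edges $v_{r-1}v_r$ with $v_{r-1}\in N(u)\cap W_a$ and $v_r\in L\cap W_a$.
\end{itemize}
So ($**$) provides an unused absorber. Move its vertex of color $c$, which is light, to $u$, and place $y$ on $v_c$. This extends the embedding and preserves (i)--(iii). After $O(\sigma n)$ repetitions all of $H$ is embedded. This contradiction proves Theorem~\ref{main}.\qed

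\begin{thebibliography}{99}
\bibitem{KL} Kim and Liu, work on the Bollob\'as--Eldridge--Catlin conjecture; the results are quoted here as reported in \cite{KKZ} and \cite{KX}.
\end{thebibliography}

\end{document}
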